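\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpi}{\bar\pi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\title{A Short Proof of Instance-Optimality for\\ Single-Pair Personalized PageRank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A discounted random walk in a directed simple graph stops with constant probability $\alpha$ before each step, and otherwise follows a random out-edge. The Personalized PageRank $\pi(s,t)$ is the probability that the walk from $s$ stops at $t$. Bertram, Jensen, Thorup, Wang and Yan recently proved that, when the number $n$ of vertices is unknown, one algorithm estimates $\pi(s,t)$ within a logarithmic factor of the best possible time on every instance.

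We give a short, self-contained proof of this theorem with the same bounds. For the upper bound, we replace their two vertex-freezing procedures by one test added to the classical push operation: a vertex ignores any incoming amount that is tiny compared with its reserve. The lower bound is a pigeonhole argument followed by a single rerouting of edges. The same lemmas give a short proof of their lower bound for known $n$, and hence of instance-optimality on sparse graphs.
\end{abstract}

\section{Introduction}

Discounted random walks are a standard way to measure proximity in a directed network. Let $G=(V,E)$ be a directed simple graph with $n\ge2$ vertices and $m$ edges. Self-loops are allowed, and every vertex has an out-edge. Fix a constant $\alpha\in(0,1)$ and put $\beta=1-\alpha$. At each vertex, the walk stops with probability $\alpha$ and takes a uniformly random out-edge with probability $\beta$. The probability $\pi(s,t)$ that the walk from $s$ stops at $t$ is the \emph{Personalized PageRank (PPR)} of $t$ with respect to $s$~\cite{PBMW}.

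The \emph{single-pair problem} asks for $\pi(s,t)$ up to a constant factor. The input may include a threshold $\delta\in[0,1]$, which is a permitted additive error. The purely multiplicative problem is the case $\delta=0$. We treat all $\delta$ at once and write
\[
\bpi=\max\{\pi(s,t),\delta\}.
\]

\subsection{Instance-Optimality}

Call an algorithm \emph{good} if there is a constant $c\ge1$ such that, on every instance, its output $\hat\pi$ satisfies
\[
\pi(s,t)/c-\delta\le\hat\pi\le c\,\pi(s,t)+\delta
\]
with probability at least $2/3$. A good algorithm is \emph{instance-optimal} if no good algorithm beats its expected time on any instance by more than a polylogarithmic factor. A competitor may be tailored to the instance at hand, as long as it remains correct on all others. The notion comes from Fagin, Lotem and Naor~\cite{FLN}. A recent example for graphs is bidirectional Dijkstra on positively weighted multigraphs~\cite{HHRTT}.

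\subsection{Personalized PageRank (PPR)}

\paragraph{Worst-case complexity.}
Sampling walks takes time $O(1/\delta)$, and the power method takes time $O(m\log(1/\delta))$. The worst-case lower bound is $\Omega(\min\{m,1/\delta\})$~\cite{BJTWY25}. For $\delta=0$, time $O(m\log n)$ suffices~\cite{BJTWY26}, even though a positive $\pi(s,t)$ can be as small as $n^{-\Theta(n)}$.

\paragraph{Faster algorithms on individual instances.}
Forward push~\cite{ACL} explores the graph from $s$, and backward push~\cite{ABCHMT} explores it from $t$. Lofgren, Banerjee and Goel~\cite{LBG} combined backward push with sampled walks, and Vial and Subramanian~\cite{VS} added a forward push stage. Thorup and Wang~\cite{TW} proved that the algorithm of~\cite{LBG}, made adaptive, is instance-optimal for global PageRank on a large class of graphs. Finally, Bertram, Jensen, Thorup, Wang and Yan~\cite{BJTWY26} proved that a three-component algorithm, \texttt{TriPPR}, is instance-optimal for single-pair PPR on all graphs when $n$ is unknown. That theorem is our subject.

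\subsection{Main Contributions}

The complexity of an instance is described by the following quantities from~\cite{BJTWY26}. For $\rho\in(0,1]$, let $V_\rho=\{v:\pi(v,t)\ge\rho\}$ and
\[
T_f(\rho)=\sum_{u:\,\pi(s,u)>0}\min\Big\{\dout(u),\frac{\rho\,\pi(s,u)}{\bpi}\Big\},
\qquad
T_b(\rho)=\sum_{v\in V_\rho}\big(1+\din(v)\big),
\]
where $x/0=\infty$ for $x>0$. Put
\[
T^*=\sup_{\rho\in(0,1]}\min\{T_f(\rho),T_b(\rho)\}.
\]
Then $\alpha^2\le T^*\le\min\{m,1/\bpi\}$. The lower bound follows by taking $\rho=\alpha$, since $\pi(v,v)\ge\alpha$ for all $v$.

\begin{theorem}[{\cite[Theorems 4.1 and 5.4, Appendix A]{BJTWY26}}]\label{thm:main}
Fix a constant $\eps\in(0,1/2]$.
\begin{enumerate}
\item[(a)] There is an algorithm that does not use $n$, satisfies $|\hat\pi-\pi(s,t)|\le\eps\bpi$ with probability at least $3/4$, and has expected running time $O(T^*\log(2+T^*))=O(T^*\log n)$.
\item[(b)] When $n$ is unknown, every good algorithm has expected running time $\Omega(T^*)$ on every instance.
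\end{enumerate}
\end{theorem}

Our contribution is a simpler proof of this theorem. The algorithm in (a) has the same three components as \texttt{TriPPR}, with simpler rules for pushing and stopping. The only outside tools in the analysis are Markov's inequality and the Chernoff bound.

We also give short proofs of two further results of~\cite{BJTWY26}: the $O(m\log n)$ worst-case bound (Corollary~\ref{cor:worst}) and the lower bound for known $n$ (Theorem~\ref{thm:known}). We do not revisit their separate counterexample for dense graphs with known $n$.

\subsection{Model}

The model is that of~\cite{BJTWY26}. An algorithm starts with $s$ and $t$. For any vertex it has been shown, it can query the in-degree, the out-degree, or a given entry of the in-list or out-list. The lists are in arbitrary order. Computation takes place on a word RAM with $\Theta(\log n)$-bit words and floating-point numbers, and the record attached to a vertex is accessible in constant time. We argue with exact arithmetic and treat rounding in Section~\ref{sec:impl}. The lower bounds count only the queries and one step for the output. Hidden constants depend only on $\alpha$, $\eps$ and $c$.

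\subsection{Technical Perspective}

\paragraph{The upper bound.}
The difficulty is that ordinary push may return to the same vertex polynomially many times. In~\cite{BJTWY26}, vertices are activated, their pushes are counted, and they are eventually frozen. The two directions have different activation rules and separate decay and error lemmas, and the freezing limits grow from round to round.

We instead \emph{drop} an amount sent to $v$ if it is less than $\eta$ times the reserve of $v$. This test is the same in both directions, and it has two immediate consequences.
\begin{itemize}
\item Each drop causes relative error at most $\eta$, because $\pi(s,v)\pi(v,t)\le\pi(s,t)$.
\item After its first push, a vertex never holds a very small positive residue. If the push threshold is repeatedly halved, the vertex therefore matters for only $O(\log(1/\eta))$ further thresholds.
\end{itemize}
Our rounds share no state, and each uses one estimator rather than three.

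\paragraph{The lower bounds.}
A fast algorithm must overlook some edges that carry much probability from $s$, and also an edge into a vertex from which $t$ is likely. We put all these edges in one set and redirect them to the best of their own heads. This replaces the two three-way case analyses and the edge-subdivision lemma used in~\cite[Section 5]{BJTWY26}.

When $n$ is known, we first set aside the few vertices that the algorithm is likely to meet. Either much probability reaches the other vertices, or a single matching among the few carries enough of it. One rewiring handles both cases, in place of the ten lemmas of~\cite[Section 7]{BJTWY26}.

\paragraph{Ideas taken from earlier work.}
The parameter $T^*$ and the aim of limiting each vertex to logarithmically many pushes are from~\cite{BJTWY26}. The estimator is that of~\cite{VS}, with walks allocated as in~\cite{FORA}. Stopping when an estimate exceeds a multiple of the sample size bound goes back to~\cite{DKLR}. Decreasing thresholds appear in~\cite{WGWZ,GNY}, and discarding mass below an absolute threshold appears in~\cite{ST}.

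Proving lower bounds by rerouting unseen edges follows~\cite{TW,BJTWY26}. The argument for Lemma~\ref{lem:walk}(ii) occurs in the proof of~\cite[Lemma 7.3]{BJTWY26}. Section~\ref{sec:known} also borrows from that paper the random set of spare vertices, the use of matchings, and the funnel through $h+1$ vertices.

\subsection{Paper Organization}

Section~\ref{sec:review} recalls the push operation and Section~\ref{sec:drop} adds dropping. Sections~\ref{sec:alg} and~\ref{sec:unknown} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:known} treats known $n$ and is not needed for the main theorem.

\section{Review of Push Operations}\label{sec:review}

Write $\pi(u,Y)=\sum_{x\in Y}\pi(u,x)$. The walk from $u$ visits a nonempty set $Y$ with probability at least $\pi(u,Y)$, and from its first visit it continues as a fresh walk. Hence
\begin{equation}\label{eq:product}
\pi(u,v)\ \ge\ \pi(u,Y)\min_{x\in Y}\pi(x,v),
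\qquad\text{in particular}\qquad
\pi(u,v)\ge\pi(u,x)\pi(x,v).
\end{equation}

Let $M(u,v)=\beta/\dout(u)$ for $(u,v)\in E$, and $M(u,v)=0$ otherwise. The matrix of PPR values is $\Pi=\alpha\sum_{k\ge0}M^k$, and its rows sum to $1$. We describe both directions of push in one notation:
\[
\begin{array}{l|cccc}
 &\text{origin }o&A&\Gamma&\omega(u)\\\hline
\text{forward}&s&M&\Pi&\dout(u)\\
\text{backward}&t&M^{\mathsf T}&\Pi^{\mathsf T}&1
\end{array}
\]
In both cases $\Gamma=\alpha I+A\Gamma$, $\ \Gamma(v,v)\ge\alpha$, and $\Gamma(o,v)\Gamma(v,x)\le\Gamma(o,x)$ by~\eqref{eq:product}.

We keep two nonnegative row vectors, the \emph{reserve} $p$ and the \emph{residue} $r$. Initially $p=0$ and $r$ is the unit vector at $o$. A \emph{push} at $u$ removes the residue $a=r(u)$, adds $\alpha a$ to $p(u)$, and sends $aA(u,v)$ to the residue of each $v$ with $A(u,v)>0$. It takes $1+\dout(u)$ \emph{steps} in the forward direction and $1+\din(u)$ steps in the backward direction. Since $\Gamma=\alpha I+A\Gamma$, a push does not change the vector
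\[
\Phi=p+r\Gamma,
\]
whose initial value is $\Gamma(o,\cdot)$. This is the invariant of~\cite{ACL,ABCHMT}.

\section{Push with Dropping}\label{sec:drop}

\subsection{Basic Idea}

Algorithm~\ref{alg:search} is ordinary push with a halving threshold and a budget of $B\ge1$ steps. Its only unusual feature is the test in the inner loop.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\texttt{Search}$(B)$, forward or backward}\label{alg:search}
$\eta\gets\eps/(4B)$;\quad $p\gets0$;\quad $r\gets$ the unit vector at $o$\;
\For{\textup{phase} $\theta=\frac12,\frac14,\frac18,\dots$\textup{, as long as} $r\neq0$}{
  \While{\textup{some $u$ has} $r(u)>\theta\,\omega(u)$}{
    \lIf{\textup{pushing $u$ would bring the total above $B$ steps}}{\Return $(p,r)$}
    $a\gets r(u)$;\quad $r(u)\gets0$;\quad $p(u)\gets p(u)+\alpha a$\;
    \ForEach{$v$ \textup{with} $A(u,v)>0$}{
      \lIf{$aA(u,v)\ge\eta\,p(v)$}{$r(v)\gets r(v)+aA(u,v)$}
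    }
  }
}
\Return $(p,r)$\;
\end{algorithm}

An amount that fails the test is \emph{dropped}. A search that returns because of the budget is \emph{interrupted}. A search that is not interrupted returns $r=0$.

\subsection{Approximation Error}

\begin{lemma}\label{lem:error}
No entry of $\Phi$ ever increases, and the returned vectors satisfy
\[
(1-\eps/4)\,\Gamma(o,\cdot)\ \le\ p+r\Gamma\ \le\ \Gamma(o,\cdot).
\]
\end{lemma}

\begin{proof}
Only drops change $\Phi$, and dropping an amount $x$ at $v$ subtracts $x\,\Gamma(v,\cdot)$ from it. So $\Phi$ never increases, and after every push
\begin{equation}\label{eq:under}
p(v)+\alpha r(v)\le\Phi(v)\le\Gamma(o,v).
\end{equation}
A dropped amount has $x<\eta\,p(v)\le\eta\,\Gamma(o,v)$. It therefore subtracts at most $\eta\,\Gamma(o,v)\Gamma(v,\cdot)\le\eta\,\Gamma(o,\cdot)$. There are at most $B$ drops, and $B\eta=\eps/4$.
\end{proof}

\subsection{Running Time}

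To count steps, we let the search run on without the budget test. The real search is a prefix of this run, and the monotonicity of $\Phi$ and~\eqref{eq:under} hold throughout it.

We need two observations. First,
\begin{equation}\label{eq:start}
r(v)\le2\theta\,\omega(v)\quad\text{at the start of phase }\theta.
\end{equation}
Second, let $\theta_v$ be the phase of the first push at $v$. That push empties $r(v)$ and makes $p(v)>\alpha\theta_v\omega(v)$. From then on, $v$ accepts only amounts of at least $\eta\,p(v)$, so
\begin{equation}\label{eq:gap}
r(v)=0\quad\text{or}\quad r(v)\ge\alpha\eta\,\theta_v\,\omega(v).
\end{equation}
The \emph{window} of $v$ is the set of phases $\theta$ with $\alpha^2\eta\,\theta_v/2\le\theta\le\theta_v$. Its size is at most
\[
L=\log_2\frac{4}{\alpha^2\eta}=O(\log 2B).
\]

\begin{lemma}\label{lem:back}
If the backward search is interrupted in phase $\theta$, then $\|r\|_\infty\le2\theta/\alpha$ and $B<(2L/\alpha)\,T_b(\alpha\theta)$.
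\end{lemma}

\begin{proof}
Consider any phase $\theta'$, and let $(p_0,r_0)$ be the state at its start. Since $\Phi$ never increases, \eqref{eq:start} shows that throughout the phase
\[
p(v)-p_0(v)+\alpha r(v)\ \le\ (r_0\Gamma)(v)=\sum_u\pi(v,u)\,r_0(u)\ \le\ 2\theta'.
\]
Thus $r(v)\le2\theta'/\alpha$, which gives the first claim. Together with~\eqref{eq:gap}, it also shows that $v$ is pushed only during its window. Each push raises $p(v)$ by more than $\alpha\theta'$, so $v$ is pushed at most $2/\alpha$ times per phase, and at most $2L/\alpha$ times in all.

A vertex pushed in phase $\theta$ or earlier has $\pi(v,t)\ge p(v)>\alpha\theta$ by~\eqref{eq:under}. These phases therefore take at most $(2L/\alpha)T_b(\alpha\theta)$ steps. The interruption means that they take more than $B$.
\end{proof}

For $\mu\ge0$, let $f_\mu(u)=\min\{\dout(u),\pi(s,u)/\mu\}$, with $f_\mu(u)=0$ if $\pi(s,u)=0$. Put $C_f(\mu)=\sum_uf_\mu(u)$, so that $T_f(\rho)=C_f(\bpi/\rho)$.

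\begin{lemma}\label{lem:forward}
If $B\ge(8L/\alpha^2)\,C_f(\mu)$, then the forward search returns $r$ with $\|r\|_1\le(2/\alpha)\,\mu\,C_f(\mu)$.
\end{lemma}

\begin{proof}
Let $r_\theta$ be the residue at the start of phase $\theta$. By~\eqref{eq:start} and~\eqref{eq:under},
\begin{equation}\label{eq:res}
r_\theta(u)\le\min\{2\theta\,\dout(u),\ \pi(s,u)/\alpha\}\le(2/\alpha)\max\{\theta,\mu\}\,f_\mu(u).
\end{equation}
A push at $u$ in phase $\theta$ takes at most $2\dout(u)$ steps and lowers $\|r\|_1$ by more than $\alpha\theta\,\dout(u)$. So the phase takes at most $(2/\alpha)\sum_ur_\theta(u)/\theta$ steps.

Fix $u$ and consider the terms $r_\theta(u)/\theta$ with $\theta>\mu$. By~\eqref{eq:res}, each is at most $b=(2/\alpha)f_\mu(u)$. Until $u$ is first pushed its residue does not decrease, so each term is at least twice the previous one. These early terms sum to at most $2b$. By~\eqref{eq:start} and~\eqref{eq:gap}, a term after phase $\theta_u$ can be nonzero only inside the window of $u$. The total for $u$ is thus at most $(L+1)b\le2Lb$.

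Summing over $u$, the phases $\theta>\mu$ take at most $(8L/\alpha^2)C_f(\mu)\le B$ steps, so the search is not interrupted in them. It either ends with $r=0$ or starts a phase $\theta\le\mu$. In the second case \eqref{eq:res} gives the claimed bound at that moment, and $\|r\|_1$ never increases.
\end{proof}

\subsection{Worst-Case Complexity}

\begin{corollary}\label{cor:worst}
All values $\pi(s,\cdot)$, or all values $\pi(\cdot,t)$, can be computed with relative error $\eps$ in deterministic time $O(m\log n)$.
\end{corollary}

\begin{proof}
We have $T_b\le2m$ and $C_f(0)\le m$. By Lemma~\ref{lem:back}, and Lemma~\ref{lem:forward} with $\mu=0$, both searches return $r=0$ once $B\ge8Lm/\alpha^2$. Double $B$ until $r=0$, and apply Lemma~\ref{lem:error}. Section~\ref{sec:impl} shows that a step takes constant time.
\end{proof}

\section{The Algorithm}\label{sec:alg}

\subsection{Three-Component Structure}

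Given a budget $B$, run the forward and backward searches to obtain $(p_f,r_f)$ and $(p_b,r_b)$. From each $u$ with $r_f(u)>0$, sample $n_u=\lceil B\,r_f(u)/\|r_f\|_1\rceil$ independent walks, and let $v_{u,1},\dots,v_{u,n_u}$ be their endpoints. Put
\[
X=p_b(s)+\sum_vp_f(v)\,r_b(v)+\sum_u\sum_{j=1}^{n_u}\frac{r_f(u)}{n_u}\,r_b(v_{u,j}),
\qquad
\tau=\frac{\|r_f\|_1\,\|r_b\|_\infty}{B}.
\]
At most $B+1$ vertices have forward residue, so there are at most $2B+1$ walks. Computing $X$ therefore takes expected time $O(B)$. Each random term of $X$ lies in $[0,\tau]$.

\begin{lemma}\label{lem:est}
We have $(1-\eps/2)\,\pi(s,t)\le\E X\le\pi(s,t)$. If $B\ge8LT^*/\alpha^2$, then $\tau\le4T^*\bpi/(\alpha^3B)$.
\end{lemma}

\begin{proof}
We have $\E X=p_b(s)+\sum_v(p_f+r_f\Pi)(v)\,r_b(v)$. By Lemma~\ref{lem:error} for the forward search, this is between $1-\eps/4$ and $1$ times $p_b(s)+\sum_v\pi(s,v)r_b(v)$. By the same lemma for the backward search, the latter is between $1-\eps/4$ and $1$ times $\pi(s,t)$.

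If the backward search is not interrupted, then $\tau=0$. Otherwise, let $\theta$ be the phase in which it is interrupted. Lemma~\ref{lem:back} gives $\|r_b\|_\infty\le2\theta/\alpha$ and $T_b(\alpha\theta)>T^*$. The definition of $T^*$ then forces $T_f(\alpha\theta)\le T^*$. Lemma~\ref{lem:forward} with $\mu=\bpi/(\alpha\theta)$ now gives $\|r_f\|_1\le2T^*\bpi/(\alpha^2\theta)$. Multiply the two bounds.
\end{proof}

\subsection{Adaptive Rounds}

The full algorithm works in rounds $i=1,2,\dots$. Round $i$ computes $X$ and $\tau$ from scratch with $B=2^i$, and
\[
\text{returns $X$ if}\quad\max\{X,\delta\}\ \ge\ \lambda:=72\,i\,\tau/\eps^2.
\]

We use the Chernoff bound in the following standard form. If $Y$ is a sum of independent variables with values in $[0,\tau]$, if $\E Y\le\sigma$, and if $0<x\le1$, then
\begin{equation}\label{eq:chernoff}
\Pr\big[\,|Y-\E Y|>x\sigma\,\big]\le2\exp\big(-x^2\sigma/(3\tau)\big).
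\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
In round $i$, put $\sigma=\max\{\bpi,\lambda/2\}$, and call the round \emph{accurate} if $|X-\E X|\le\eps\sigma/2$. If $\tau=0$, then $X$ is deterministic and the round is accurate. Otherwise $\sigma/\tau\ge36i/\eps^2$, and by~\eqref{eq:chernoff} the round is inaccurate with probability at most $2e^{-3i}$. By Lemma~\ref{lem:est}, an accurate round with $\lambda\le2\bpi$ has
\begin{equation}\label{eq:good}
|X-\pi(s,t)|\le\eps\bpi.
\end{equation}

\emph{Goodness.} An accurate round with $\lambda>2\bpi$ does not return, because there $\delta<\lambda$ and $X\le\bpi+\eps\lambda/4<\lambda$. So an output violating~\eqref{eq:good} can only come from an inaccurate round. This has probability at most $\sum_{i\ge1}2e^{-3i}<1/4$.

\emph{Efficiency.} In round $i$ we have $L=O(i)$. By Lemma~\ref{lem:est}, there is a constant $C$ such that $\lambda\le\bpi/2$ whenever $2^i\ge C\,i\,T^*$. This holds for all $i\ge i_0$, where $2^{i_0}=O(T^*\log(2+T^*))$. An accurate round $i\ge i_0$ returns, since \eqref{eq:good} gives $\max\{X,\delta\}\ge\bpi/2\ge\lambda$. Hence round $i+1>i_0$ is reached with probability at most $2e^{-3i}$, and the expected time is
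\[
O(2^{i_0})+\sum_{i\ge i_0}O(2^ie^{-3i})=O(2^{i_0}).\qedhere
\]
\end{proof}

\subsection{Implementation}\label{sec:impl}

\paragraph{Finding the next push.}
Keep one doubly linked list per phase. File each vertex with positive residue under the first phase $\theta$, from the current one on, with $r(v)>\theta\omega(v)$. This phase is read off the exponent of $r(v)/\omega(v)$, so an update takes constant time. If the current phase is $\theta$, every amount sent so far exceeds $\beta\theta/n$, and $\omega\le n$. The nonempty lists therefore belong to the next $O(\log n)$ phases. A mask of $O(1)$ words records them, and its leading bit, found by converting to floating point, gives the next phase with any work. So a step takes constant time. (A binary heap also works, at the cost of another logarithmic factor.)

\paragraph{Rounding.}
Round all amounts and residues downward, with relative error at most $\zeta$. For the analysis, let $p(v)$ be exactly $\alpha$ times the total amount pushed from $v$. The stored reserve is within a factor $1-O(B\zeta)$ of this.

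By~\eqref{eq:under}, a rounding at $v$ is just a drop of size $O(\zeta)\Gamma(o,v)$. So $\Phi$ still never increases, and the proof of Lemma~\ref{lem:error} charges all roundings a relative error of $O(B\zeta)$. The thresholds in the tests change by factors $1\pm O(B\zeta)$, which affects only constants. The same relative error covers $X$, which is a sum of $O(B)$ nonnegative terms.

The budget never exceeds $O(m\log n)$, since beyond that both residues vanish and $\lambda=0$. Mantissas of $O(\log n)$ bits thus make $B\zeta$ negligible compared with $\eps$, and we absorb it by running with $\eps/2$. Consecutive pushes are $O(\log n)$ phases apart, so the exponents are $O(B\log n)$ in absolute value and also fit in $O(\log n)$ bits.

\section{Lower Bound When $n$ is Unknown}\label{sec:unknown}

Fix a good algorithm $\cA$, an instance $(G,s,t,\delta)$, and $\rho\in(0,1]$. Put $\kappa=\min\{T_f(\rho),T_b(\rho)\}$, and let $T$ be one plus the expected number of queries of $\cA$ on $G$. We must show that $T=\Omega(\kappa)$.

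The algorithm \emph{sees} an edge when it reads that edge from the list of either endpoint. Let $q(e)$ be the probability that it sees $e$ on $G$. We extend functions to sets by summation, so $q(E)\le T$.

Let $\pi_0=\bpi$ if $\bpi>0$. Otherwise, let $\pi_0>0$ be so small that using it in place of $\bpi$ does not change $T_f(\rho)$. Put $N=\rho/\pi_0$, and give each edge the weight
\[
z(u,v)=\min\{1,\ N\pi(s,u)/\dout(u)\},\qquad\text{so that}\qquad z(E)=T_f(\rho).
\]

\begin{lemma}\label{lem:fool}
Let $G'$ be an admissible input graph on which $\cA$, using the same random bits, gets the same answers as on $G$ with probability more than $2/3$. Then $\pi_{G'}(s,t)<4c^2\pi_0$.
\end{lemma}

\begin{proof}
On $G$, the output is at most $2c\pi_0$ with probability at least $2/3$. On $G'$, the same therefore holds with probability more than $1/3$. But if $\pi_{G'}(s,t)\ge4c^2\pi_0$, every correct output on $G'$ is at least $3c\pi_0$.
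\end{proof}

\begin{lemma}\label{lem:group}
Let $K>0$. Suppose $J$ disjoint edge sets have edge weights in $[0,1]$ and total weight at least $(J+20T)(K+1)$. Then one of them has a subset $F$ of weight at least $K$ with $q(F)\le1/20$.
\end{lemma}

\begin{proof}
Greedily cut each set into groups of weight in $[K,K+1)$ and a remainder of weight less than $K$. This gives at least $20T$ disjoint groups, and $q(E)\le T$.
\end{proof}

\begin{lemma}\label{lem:walk}
Let $F$ be a set of edges.
\begin{enumerate}
\item[(i)] With probability at least $\beta z(F)/N$, the walk from $s$ has a last edge and that edge is in $F$.
\item[(ii)] Suppose every head $v$ of an edge in $F$ has $\pi(v,t)\le\pi(y,t)$. Then the walk from $y$ avoids $F$ and stops at $t$ with probability at least $\alpha\,\pi(y,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The last edge is $(u,v)$ with probability $\beta\pi(s,u)/\dout(u)\ge\beta z(u,v)/N$, and these events are disjoint.

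(ii) To use $F$, the walk must make at least one step, which has probability $\beta$. After its first edge in $F$, it stops at $t$ with probability at most $\pi(y,t)$. So walks that use $F$ contribute at most $\beta\pi(y,t)$ to $\pi(y,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $K=4c^2/(\alpha\beta^3)$, and suppose that $\kappa\ge CT$ for a sufficiently large constant $C$.

Let $E_\rho$ be the set of edges with head in $V_\rho$. For $v\ne t$, the value $\pi(v,t)$ is $\beta$ times the average of $\pi(\cdot,t)$ over the out-neighbors of $v$. So every vertex of $V_\rho\setminus\{t\}$ is the tail of an edge in $E_\rho$. It follows that $\kappa\le|V_\rho|+|E_\rho|\le1+2|E_\rho|$, so $|E_\rho|\ge20T$, and some $e_0\in E_\rho$ has $q(e_0)\le1/20$. Lemma~\ref{lem:group} with $J=1$ gives a set $F_0$ with $z(F_0)\ge K$ and $q(F_0)\le1/20$.

Let $F=F_0\cup\{e_0\}$, and let $e^*\in F$ be an edge whose head $y$ maximizes $\pi(y,t)$. Then $\pi(y,t)\ge\rho$. Build $G'$ by replacing each edge $e=(u,v)\in F$ with
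\[
u\to a_e,\qquad a_e\to b_{e^*},\qquad b_e\to v,
\]
where $a_e$ and $b_e$ are new vertices. The edges $(u,a_e)$ and $(b_e,v)$ take the positions of $e$ in the lists of $u$ and $v$. The graph $G'$ is simple, every new vertex has out-degree $1$, and every old vertex keeps both its degrees. So $\cA$ gets the same answers unless it sees an edge of $F$, which has probability at most $1/10$.

A walk from an old vertex behaves as in $G$ until it takes an edge of $F$. By Lemma~\ref{lem:walk}(i), the walk from $s$ in $G'$ reaches some $a_e$ with probability at least $\beta K/N$. From there it continues to $y$ with probability $\beta^2$. By Lemma~\ref{lem:walk}(ii), it then stops at $t$ with probability at least $\alpha\rho$. Hence
\[
\pi_{G'}(s,t)\ge\alpha\beta^3K\rho/N=4c^2\pi_0,
\]
contradicting Lemma~\ref{lem:fool}. Thus $T>\kappa/C$ for every $\rho$, and $T\ge T^*/C$.
\end{proof}

\section{Lower Bound When $n$ is Known}\label{sec:known}

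If $n$ is known, we cannot add vertices, so we reuse vertices that the algorithm is unlikely to meet. In this section the algorithm may even query vertices it has not been shown. Fix $\gamma\in(0,1)$. Call a vertex \emph{heavy} if its in-degree or out-degree exceeds $(1-\gamma)n$, and \emph{light} otherwise.

\begin{theorem}[{\cite[Theorem 7.1]{BJTWY26}}]\label{thm:known}
If $G$ has at most $h$ heavy vertices, then every good algorithm, even one that knows $n$, has expected running time
\[
\Omega\Big(\gamma\min\Big\{\frac{T^*}{h+1},\ \frac{n}{\log n}\Big\}\Big).
\]
\end{theorem}

With $\gamma=1/2$ we can take $h\le4m/n$. Since $T^*\le m$, the algorithm of Section~\ref{sec:alg} is then within a factor $O((m/n)\log^2n)$ of every good algorithm. In particular, it is instance-optimal on graphs with $m=\tilde O(n)$.

\begin{proof}
We keep the notation and the three lemmas of Section~\ref{sec:unknown}. Put $k=h+1$ and $K=1280c^2k/(\alpha\beta^3\gamma)$. It suffices to derive a contradiction from
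\[
\kappa\ge CKT\qquad\text{and}\qquad\gamma n\ge CT\log n,
\]
where $C$ is a sufficiently large constant.

Let $q(v)$ be the probability that $\cA$ \emph{meets} $v$, that is, that $v$ occurs in a query or an answer. Then $q(V)\le2T$, so the set $U_0=\{s,t\}\cup\{v:q(v)>1/20\}$ has at most $42T$ vertices.

\paragraph{Choosing the exit $y$.}
There are two cases.
\begin{enumerate}
\item[(A)] If $V_\rho\not\subseteq U_0$, let $y$ maximize $\pi(y,t)$ outside $U_0$, and put $F_b=\emptyset$. Here $q(y)\le1/20$.
\item[(B)] If $V_\rho\subseteq U_0$, then at least $\kappa-k|U_0|$ edges have a light tail and a head in $V_\rho$. Split them by head and apply Lemma~\ref{lem:group} with unit weights and target weight $k$. This gives $y\in V_\rho$ and a set $F_b$ of at least $k$ in-edges of $y$, with light tails and $q(F_b)\le1/20$.
\end{enumerate}
Let $U=U_0\cup\{y\}$ and $Z=V\setminus U$. In both cases $|U|\le43T$, $\ \pi(y,t)\ge\rho$, and $\pi(v,t)\le\pi(y,t)$ for all $v\in Z$.

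\paragraph{Choosing the spare vertices $W$.}
Put $\xi=1/(160T)$ and $j=\lfloor\gamma\xi n/8\rfloor$, which is at least $1$. Call $W\subseteq Z$ \emph{suitable} if
\begin{itemize}
\item $q(W)\le1/10$ and $2j\le|W|\le10\xi n$, and
\item every light vertex has at least $2j$ non-out-neighbors and at least $2j$ non-in-neighbors in $W$.
\end{itemize}
Put each vertex of $Z$ into $W$ independently with probability $\xi$, and condition on $v\in W$ for some fixed $v\in Z$. By Markov's inequality, $q(W\setminus\{v\})>1/20$ has probability at most $1/4$, and $|W|>10\xi n$ has probability at most $1/8$. At most $2n+1$ counts are required to reach $2j$. Each is drawn from at least $\gamma n-|U|\ge\gamma n/2$ candidates, so its mean is at least $\gamma\xi n/2\ge4j$. As $\gamma\xi n\ge(C/160)\log n$, inequality~\eqref{eq:chernoff} shows that some count falls short with probability at most $1/8$.

Since $q(v)\le1/20$, the set $W$ is suitable with conditional probability at least $1/2$. Hence $\E[\pi(s,W)\mathbf 1_{W\text{ suitable}}]\ge(\xi/2)\pi(s,Z)$, and we can fix a suitable $W=\{w_1,\dots,w_\ell\}$ with
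\[
\pi(s,W)\ge\pi(s,Z)/(320T).
\]
Note that $j/\ell\ge\gamma/160$.

\paragraph{Catching the walk from $s$.}
We find an edge set $F_f$ such that the walk from $s$ enters $W$ or uses $F_f$ with probability at least $\beta K/N$. The set will have $q(F_f)\le1/20$, light endpoints, and heads outside $V_\rho$. No two of its edges will share a tail or share a head.

If $N\pi(s,Z)\ge320KT$, then $\pi(s,W)\ge K/N$ and we take $F_f=\emptyset$. Suppose not. For any vertex set $Y$, the edges with tail in $Y$ weigh at most $N\pi(s,Y)$. By Lemma~\ref{lem:walk}(i), those with head in $Y$ weigh at most $N\pi(s,Y)/\beta$. We discard three kinds of edges:
\begin{itemize}
\item edges touching $Z$, which weigh $O(KT)$;
\item edges with head in $V_\rho$, which weigh at most $1/\beta$, since $\pi(s,V_\rho)\le1/N$ by~\eqref{eq:product};
\item edges inside $U$ with a heavy endpoint, of which there are at most $2h|U|=O(KT)$.
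\end{itemize}
The remaining edges lie inside $U$ and weigh at least $\kappa-O(KT)$. Identify $U$ with the integers modulo $|U|$, and split these edges $(u,v)$ into $|U|$ classes by the value of $v-u$. Within a class, no two edges share a tail or share a head. Lemma~\ref{lem:group} gives a subset $F_f$ of one class with $z(F_f)\ge K$ and $q(F_f)\le1/20$. By Lemma~\ref{lem:walk}(i), this set is as required.

\paragraph{Rewiring.}
Put $k'=\min\{k,j\}$. Delete $F_f$ and all edges touching $W$. In case (B), also delete edges of $F_b$, one at a time, until $y$ has lost at least $k'$ in-edges. For $v\notin W$, let $a(v)$ and $b(v)$ be the numbers of out-edges and in-edges that $v$ has lost. The one exception is that we set $b(y)=k'$ in case (A).

In both cases $k'\le b(y)\le\ell$. Apart from in-edges of $y$, a heavy vertex outside $W$ loses only edges to and from $W$. A light vertex $v\notin W$ has $a(v)\le\ell-2j+2$, and if $v\ne y$ it has $b(v)\le\ell-2j+1\le\ell-j$. So all $a(v)$ and $b(v)$ are at most $\ell$, and we can form $G'$ by adding the following edges:
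\begin{enumerate}
\item from each $v\notin W$ to $w_1,\dots,w_{a(v)}$;
\item from the last $b(v)$ vertices of $W$ to $v$, for each $v\notin W\cup\{y\}$;
\item from $w_1,\dots,w_{b(y)}$ to $y$;
\item from each of $w_{k'+1},\dots,w_j$ to each of $w_1,\dots,w_{k'}$, and from each of $w_{j+1},\dots,w_\ell$ to $w_1$.
\end{enumerate}
The graph $G'$ is simple, has the same vertices as $G$, and has no vertex of out-degree zero.

Outside $W$, the new edges fill exactly the vacated list positions, except in the in-list of $y$ in case (A). So $\cA$ gets the same answers unless, on $G$, it meets $W$, sees $F_f\cup F_b$, or meets $y$ in case (A). This has probability at most $1/10+1/20+1/20=1/5$.

\paragraph{The new value.}
Let $D$ be the set of deleted edges with tail outside $W$. A walk starting outside $W$ behaves as in $G$ until it takes an edge of $D$. For the walk from $s$, this happens with probability at least $\beta K/N$. Given that it happens at $u$, the walk in $G'$ moves to a uniformly random one of $w_1,\dots,w_{a(u)}$. This vertex is among $w_1,\dots,w_j$ with probability at least $j/\ell\ge\gamma/160$.

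Each of $w_1,\dots,w_j$ has at most $k$ out-neighbors outside $W$, because these can only be $y$ or heavy vertices. So from $w_1,\dots,w_{k'}$ the walk steps to $y$ with probability at least $\beta/k$. The vertices $w_{k'+1},\dots,w_j$ exist only if $k'=k$, and from them it steps to one of $w_1,\dots,w_{k'}$ with probability at least $\beta/2$.

Finally, every head of an edge in $D$ is in $Z$, is outside $V_\rho$, or equals $y$. Lemma~\ref{lem:walk}(ii) therefore gives $\pi_{G'}(y,t)\ge\alpha\rho$. Altogether,
\[
\pi_{G'}(s,t)\ \ge\ \frac{\beta K}{N}\cdot\frac{\gamma}{160}\cdot\frac{\beta^2}{2k}\cdot\alpha\rho\ =\ 4c^2\pi_0,
\]
contradicting Lemma~\ref{lem:fool}.
\end{proof}

\end{document}
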